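\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}
\title{Whitehead test modules over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If V = L, or if there is a proper class of strongly compact cardinals, then
every ring has a module $T$ such that the modules $M$ with $\Ext^{1}(M,T)=0$
are exactly the projective ones. This answers a question of \v{S}aroch and
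Trlifaj. The proof rests on a theorem of ZFC: over any ring, projectivity is
detected by the modules of finite cotorsion dimension.
\end{abstract}

\maketitle

A module $T$ over a ring $R$ is a \textit{test module} (for projectivity) if
every $R$-module $M$ with $\Ext_{R}^{1}(M,T)=0$ is projective. Whitehead's
problem asks whether $\mathbb{Z}$ is a test module over itself. Shelah showed
that this follows from the Axiom of Constructibility (V = L) but cannot be
decided in ZFC + GCH (cf.\ \cite{Sh74}, \cite{Sh75}, \cite{Sh80}). Under
V = L, a principal ideal domain of cardinality at most $\aleph_{1}$ is a test
module over itself unless it is a complete discrete valuation ring (cf.\
\cite{BFS}). Eklof and Shelah \cite{ES02} showed that this breaks down for
larger domains. For a general ring, then, the question is whether there is
any test module at all, that is, whether Baer's criterion for injectivity has
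a dual.

Perfect rings have test modules in ZFC. On the other hand, it is consistent
with ZFC + GCH that no other ring has one (cf.\ \cite{ES91}, \cite{T}). Under
V = L, test modules exist over hereditary rings (cf.\ \cite{T}). By work of
\v{S}aroch and Trlifaj \cite{ST20}, they exist more generally when all flat
modules have finite projective dimension; this covers the commutative
noetherian rings of finite Krull dimension and the rings of cardinality
$<\aleph_{\omega}$. The argument goes by induction on the projective
dimension and does not apply when that dimension is infinite. In
\cite[\S 3]{ST20} it is left open whether it is consistent that, over every
ring, projectivity can be tested by a single epimorphism. Two possible
approaches are named there, the weak diamond principle and strongly compact
cardinals, and it is proved that a strongly compact cardinal above $|R|$
makes the category of projective modules accessible.

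Rings will be associative with $1$, and modules will be left modules. We
write $\kappa$ for $|R|+\aleph_{0}$. A \textit{filtration} of $M$ is a
continuous chain of submodules $(M_{\alpha}:\alpha\leq\sigma)$ with $M_{0}=0$
and $M_{\sigma}=M$. We say that $M$ is \textit{$\cK$-filtered} if it has a
filtration whose factors $M_{\alpha+1}/M_{\alpha}$ are isomorphic to members
of $\cK$. A module $N$ has \textit{cotorsion dimension} $\leq n$ if
$\Ext^{n+1}(F,N)=0$ for every flat module $F$.

Our main result is that both approaches succeed, with no restriction on the
ring.

\begin{theorem}
\label{main1}Let $R$ be any ring.

(1) If V = L, then $R$ has a test module of cardinality $\leq\kappa^{+}$.

(2) If $\lambda>\kappa$ is strongly compact, then $R$ has a test module of
cardinality $\leq\lambda$.
\end{theorem}

Hence the assertion that every ring has a test module is independent of
ZFC + GCH, and no large cardinals are needed for its consistency. If $T$ is a
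test module and $E\supseteq T$ is injective, then $E\rightarrow E/T$ is a
test epimorphism in the sense of \cite{ST20}. Modules of infinite projective
dimension are handled by the following theorem of ZFC.

\begin{theorem}
\label{main2}Over any ring, a module $M$ is projective if and only if
$\Ext^{1}(M,N)=0$ for every module $N$ of finite cotorsion dimension.
\end{theorem}

Theorem \ref{main1} yields a test for projective dimension, and a dual Baer
criterion in which a free module takes the place of the ring.

\begin{corollary}
\label{cor}(V = L) Let $R$ be any ring.

(1) There is a module $T$ such that, for all $n\in\omega$, a module $M$ has
projective dimension $\leq n$ if and only if $\Ext^{n+1}(M,T)=0$.

(2) Let $P$ be the free module on $\kappa^{+}$ generators. A module $M$ (of
any cardinality) is projective if and only if every homomorphism from $M$ to
a quotient of $P$ lifts to $P$.
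\end{corollary}

\begin{proof}
Let $T$ be as in Theorem \ref{main1}(1). For (1), apply the test to an $n$th
syzygy of $M$. For (2), embed $T$ in an injective module $E$ of cardinality
$\leq(\kappa^{+})^{\kappa}=\kappa^{+}$. If $M$ has the lifting property, then
every homomorphism $M\rightarrow E/T$ factors through $P$ and so lifts to
$E$. Thus $\Ext^{1}(M,T)=0$.
\end{proof}

Much less than V = L is needed: see Theorem \ref{1b} at the end of the first
section. At the end of the second section we note that Theorem \ref{main2}
strengthens the periodicity theorems of Benson and Goodearl \cite{BG} and
Neeman \cite{N}, and that the free test modules used in \cite{ST20} cannot
work in general.

\section{Proof of Theorem \ref{main1}}

We place a descending sequence of classes $\cA_{n}$ between the flat modules
and the projective ones. The test module $T$ will be built so that the
vanishing of $\Ext^{1}(M,T)$ moves $M$ from each class into the next. Theorem
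\ref{main2} will then finish the proof.

Let $\cZ_{n}$ be the class of all modules $Z$ for which there is an exact
sequence
\begin{equation}
0\rightarrow Z\rightarrow P_{n-1}\rightarrow\dots\rightarrow P_{0}
\rightarrow F\rightarrow 0  \label{syz}
\end{equation}
with each $P_{i}$ free and $F$ flat; $\cZ_{0}$ is the class of flat modules.
All the kernels in (\ref{syz}) are flat, so $\cZ_{n+1}\subseteq\cZ_{n}$. Free
modules belong to every $\cZ_{n}$. Let $\cC_{n}$ be the class of modules of
cotorsion dimension $\leq n$. Thus $N\in\cC_{n}$ if and only if
$\Ext^{1}(Z,N)=0$ for all $Z\in\cZ_{n}$. Finally, let
\begin{equation*}
\cA_{n}=\{M:\Ext^{1}(M,N)=0\text{ for all }N\in\cC_{n}\},
\end{equation*}
and let $\cK_{n}$ be the set of members of $\cA_{n}$ whose underlying set is
contained in $\kappa$. We have $\cC_{n}\subseteq\cC_{n+1}$,
$\cA_{n+1}\subseteq\cA_{n}$ and $\cZ_{n}\subseteq\cA_{n}$. Theorem
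\ref{main2} says that $\bigcap_{n}\cA_{n}$ is the class of projective modules.

The first lemma collects what the general theory of cotorsion pairs says
about these classes. We use Eklof's Lemma \cite[6.2]{GT}: if $\Ext^{1}(-,N)$
vanishes on the factors of a filtration of $M$, then it vanishes on $M$.

\begin{lemma}
\label{classes}Let $n\in\omega$.

(1) If $N\in\cC_{n+1}$ and $E\supseteq N$ is injective, then
$E/N\in\cC_{n}$. Hence $\Ext^{2}(A,N)=0$ for all $A\in\cA_{n}$.

(2) $\cA_{n}$ contains all $\cA_{n}$-filtered modules, and is closed under
direct summands and under kernels of epimorphisms between its members.

(3) If $\Ext^{1}(Z,N)=0$ for all $Z\in\cZ_{n}$ of cardinality $\leq\kappa$,
then $N\in\cC_{n}$.

(4) For every module $X$ there is an exact sequence
$0\rightarrow N\rightarrow Y\rightarrow X\rightarrow 0$ in which
$N\in\cC_{n}$ and $Y$ is $\cZ_{n}$-filtered. If $|X|\leq 2^{\kappa}$ we can
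take $|N|\leq 2^{\kappa}$. If $X\in\cA_{n}$ the sequence splits.

(5) Every member of $\cA_{n}$ is $\cK_{n}$-filtered.
\end{lemma}

\begin{proof}
Part (1) follows from the isomorphisms
$\Ext^{i}(-,E/N)\cong\Ext^{i+1}(-,N)$ for $i\geq1$. In (2), the first claim
is Eklof's Lemma, the second is clear, and the third follows from (1) since
$\cC_{n}\subseteq\cC_{n+1}$.

(3) The hypothesis gives $\Ext^{n+1}(F,N)=0$ for all flat $F$ of cardinality
$\leq\kappa$. Every flat module is filtered by such modules (cf.\
\cite{BEE}), so we can apply Eklof's Lemma to an $n$th cosyzygy of $N$.

(4) This is the construction of Eklof and Trlifaj \cite{ET}, which we recall
for the sake of the bound. There are at most $2^{\kappa}$ isomorphism types of
modules $Z\in\cZ_{n}$ of cardinality $\leq\kappa$. Present each as
$P_{Z}/K_{Z}$ with $P_{Z}$ free of cardinality $\leq\kappa$. Write
$X=P/L_{0}$ with $P$ free and $|P|\leq|X|+\kappa$. Define a continuous chain
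$(L_{\alpha}:\alpha\leq\kappa^{+})$ by letting $L_{\alpha+1}$ be the pushout
of $L_{\alpha}\leftarrow\bigoplus K_{Z}\rightarrow\bigoplus P_{Z}$, the sums
being over all pairs $(Z,\varphi)$ with $\varphi\in\Hom(K_{Z},L_{\alpha})$.
Let $N=L_{\kappa^{+}}$. Every homomorphism $K_{Z}\rightarrow N$ has range in
some $L_{\alpha}$ with $\alpha<\kappa^{+}$, and so extends to $P_{Z}$. Hence
$N\in\cC_{n}$ by (3). Let $Y$ be the pushout of
$N\leftarrow L_{0}\rightarrow P$. Then $Y/N\cong X$, and $Y$ is
$\cZ_{n}$-filtered because $Y/P\cong N/L_{0}$ is. If $|X|\leq 2^{\kappa}$,
then $|L_{\alpha}|\leq 2^{\kappa}$ for all $\alpha$, by induction.

(5) By (3), the cotorsion pair $(\cA_{n},\cC_{n})$ is generated by modules of
cardinality $\leq\kappa$. The left class of any such pair is filtered by its
members of cardinality $\leq\kappa$, by the Kaplansky theorem for cotorsion
pairs \cite[7.13]{GT}.
\end{proof}

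We shall need three standard tools.

\smallskip

\textit{The Hill Lemma} \cite[7.10]{GT}. If $M$ is $\cK_{n}$-filtered, there
is a family $\cH$ of submodules of $M$ with these properties: $\cH$ contains
$0$ and $M$ and is closed under arbitrary sums; $H'/H$ is $\cK_{n}$-filtered
whenever $H\subseteq H'$ belong to $\cH$; and each subset $X$ of $M$ lies in
some $H\in\cH$ with $|H|\leq|X|+\kappa$. We call $\cH$ a \textit{Hill family}.

\smallskip

\textit{Singular Compactness} (\cite{Sh75}; cf.\ \cite[7.29]{GT}). Let $\cK$
be a set of modules of cardinality $\leq\kappa$, and let $M$ have singular
cardinality $\theta>\kappa$. Suppose that for each regular $\nu$ with
$\kappa<\nu<\theta$ there is a family of $\cK$-filtered submodules of
cardinality $<\nu$ which contains $0$, is closed under unions of well-ordered
chains of length $<\nu$, and has a member containing any given subset of $M$
of cardinality $<\nu$. Then $M$ is $\cK$-filtered.

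\smallskip

\textit{Weak diamond} (\cite{DS}; cf.\ \cite[VI.1]{EM}). For $\theta$ regular
and uncountable, $\Phi_{\theta}$ will denote the following statement. Let
$S\subseteq\theta$ be stationary, let $(X_{\alpha}:\alpha<\theta)$ be a
continuous chain of sets of cardinality $<\theta$, and let
$c_{\delta}:\mathcal{P}(X_{\delta})\rightarrow\{0,1\}$ be given for
$\delta\in S$. Then there is $\rho:S\rightarrow\{0,1\}$ such that for every
$X\subseteq\bigcup_{\alpha}X_{\alpha}$ the set
$\{\delta\in S:c_{\delta}(X\cap X_{\delta})=\rho(\delta)\}$ is stationary.
Under V = L, $\Phi_{\theta}$ holds for every regular uncountable $\theta$.

\smallskip

Now fix an infinite cardinal $\mu$ with $\mu^{\kappa}=\mu$; note that
$2^{\kappa}\leq\mu$. For a module $N$ and a set $I$, let $N^{[I]}$ consist of
the elements of $N^{I}$ whose support has cardinality $\leq\kappa$. This is
an exact functor of $N$. Moreover,
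\begin{equation}
N\in\cC_{n}\quad\text{implies}\quad N^{[I]}\in\cC_{n}.  \label{power}
\end{equation}
Indeed, in the notation of the last proof, a homomorphism
$K_{Z}\rightarrow N^{[I]}$ has range in $N^{J}$ for some $J\subseteq I$ of
cardinality $\leq\kappa$. So it extends to $P_{Z}$ one coordinate at a time,
and Lemma \ref{classes}(3) applies.

Let $X^{*}$ be the direct sum of a set of representatives of the modules of
cardinality $\leq\kappa$. For each $n\geq1$, apply Lemma \ref{classes}(4) to
get an exact sequence
$0\rightarrow N_{n}\rightarrow Y_{n}\rightarrow X^{*}\rightarrow 0$ with
$N_{n}\in\cC_{n}$, $Y_{n}\in\cA_{n}$ and $|N_{n}|\leq 2^{\kappa}$. Put
\begin{equation*}
T_{n}=N_{n}^{[\mu]}.
\end{equation*}
Then $T_{n}\in\cC_{n}$ and $|T_{n}|\leq\mu$, and $T_{n}^{[\theta]}\cong T_{n}$
for every infinite $\theta\leq\mu$.

The next proposition passes from $\cA_{n}$ to $\cA_{n+1}$. Its proof follows
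the pattern of Shelah's solution of the Whitehead problem, as developed for
modules in \cite{ST07} and \cite{ST20}. Case 1 adapts an argument of Eklof
and Fuchs \cite{EF}.

\begin{proposition}
\label{step}Suppose that $M\in\cA_{n}$ and $\Ext^{1}(M,T_{n+1})=0$. Assume
$\Phi_{\theta}$ for every regular $\theta$ with $\mu<\theta\leq|M|$. Then
$M\in\cA_{n+1}$.
\end{proposition}

\begin{proof}
Write $N=T_{n+1}$. We use induction on $\theta=|M|$. If $\theta\leq\kappa$,
there is a split embedding $M\rightarrow X^{*}$. Since $N_{n+1}$ is a summand
of $N$, we have $\Ext^{1}(M,N_{n+1})=0$, so the embedding lifts to $Y_{n+1}$.
Then $M$ is isomorphic to a summand of $Y_{n+1}$ and belongs to $\cA_{n+1}$.

Let $\theta>\kappa$. By Lemma \ref{classes}(5), $M$ is $\cK_{n}$-filtered; let
$\cH$ be a Hill family. By Lemma \ref{classes}(1),
\begin{equation}
\Ext^{2}(H'/H,N)=0\quad\text{whenever }H\subseteq H'\text{ belong to }\cH.
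\label{two}
\end{equation}
Taking $H'=M$, we see that $\Ext^{1}(H,N)=0$ for every $H\in\cH$. By
induction, each $H\in\cH$ of cardinality $<\theta$ belongs to $\cA_{n+1}$ and
so is $\cK_{n+1}$-filtered. If $\theta$ is singular, Singular Compactness
applies to the families $\{H\in\cH:|H|<\nu\}$, and $M\in\cA_{n+1}$.

Suppose that $\theta$ is regular. Write $M$ as the union of a continuous chain
$(M_{\alpha}:\alpha<\theta)$ of members of $\cH$ of cardinality $<\theta$,
with $M_{0}=0$, observing the following rule. If there is $H\in\cH$ with
$M_{\alpha}\subseteq H$, $|H|<\theta$ and $\Ext^{1}(H/M_{\alpha},N)\neq0$,
then $M_{\alpha+1}$ is to contain one such $H$. In that case
$\Ext^{1}(M_{\alpha+1}/M_{\alpha},N)\neq0$ by (\ref{two}). So if we let
\begin{equation*}
S=\{\alpha<\theta:\Ext^{1}(M_{\alpha+1}/M_{\alpha},N)\neq0\},
\end{equation*}
then $\Ext^{1}(M_{\beta}/M_{\alpha},N)=0$ whenever $\alpha\notin S$ and
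$\alpha<\beta<\theta$. For such $\alpha$ and $\beta$ the inductive hypothesis
gives $M_{\beta}/M_{\alpha}\in\cA_{n+1}$. Also $0\notin S$. If $S$ is not
stationary, we restrict the chain to a club which contains $0$ and misses
$S$. This shows that $M$ is $\cA_{n+1}$-filtered, and we are done.

Assume, towards a contradiction, that $S$ is stationary. Embed $N$ in an
injective module $E$ of cardinality $\leq\mu$. (Take
$E=\Hom_{\mathbb{Z}}(R,D)$, where $D$ is the divisible hull of the group $N$.)
Let $\pi:E\rightarrow Q=E/N$ be the canonical map. Then $Q\in\cC_{n}$, while
$M_{\alpha+1}/M_{\alpha}\in\cA_{n}$. So, by (\ref{power}), every homomorphism
from $M_{\alpha}$ to $Q$ or to any $Q^{[I]}$ extends to $M_{\alpha+1}$. For
$\delta\in S$, some homomorphism $M_{\delta+1}/M_{\delta}\rightarrow Q$ does
not lift to $E$. That is, there is $h_{\delta}:M_{\delta+1}\rightarrow Q$,
vanishing on $M_{\delta}$, such that
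\begin{equation}
\text{no lifting }M_{\delta+1}\rightarrow E\text{ of }h_{\delta}
\text{ vanishes on }M_{\delta}.  \label{bad}
\end{equation}
For $\delta\notin S$ let $h_{\delta}=0$.

\smallskip

\textit{Case 1: $\theta\leq\mu$.} Define a continuous chain of homomorphisms
$f_{\alpha}:M_{\alpha}\rightarrow Q^{[\alpha]}\subseteq Q^{[\theta]}$ as
follows. Given $f_{\alpha}$, extend it to
$f_{\alpha}':M_{\alpha+1}\rightarrow Q^{[\alpha]}$, and let
\begin{equation*}
f_{\alpha+1}=(f_{\alpha}',h_{\alpha}):M_{\alpha+1}\rightarrow
Q^{[\alpha]}\oplus Q=Q^{[\alpha+1]}.
\end{equation*}
Let $f:M\rightarrow Q^{[\theta]}$ be the union. The kernel of the epimorphism
$E^{[\theta]}\rightarrow Q^{[\theta]}$ is $N^{[\theta]}\cong N$, so $f$ lifts
to some $g:M\rightarrow E^{[\theta]}$. For each $\alpha<\theta$, the supports
of the elements of $g(M_{\alpha})$ together have cardinality $<\theta$. Hence
$g(M_{\delta})\subseteq E^{[\delta]}$ for all $\delta$ in a club. If
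$\delta\in S$ lies in this club, then the $\delta$th coordinate of $g$,
restricted to $M_{\delta+1}$, contradicts (\ref{bad}).

\smallskip

\textit{Case 2: $\theta>\mu$.} For each $\alpha<\theta$ and each homomorphism
$u:M_{\alpha}\rightarrow Q$, fix an extension $u':M_{\alpha+1}\rightarrow Q$.
Let $X_{\alpha}=M_{\alpha}\times E$. For $\delta\in S$ and
$v\subseteq X_{\delta}$, let $c_{\delta}(v)=1$ if $v$ is a homomorphism
$M_{\delta}\rightarrow E$ which has an extension
$\tilde{v}:M_{\delta+1}\rightarrow E$ with $\pi\tilde{v}=(\pi v)'$. Otherwise
let $c_{\delta}(v)=0$. Take $\rho$ as in $\Phi_{\theta}$, and put
$\rho(\alpha)=0$ for $\alpha\notin S$. Define a continuous chain of
homomorphisms $f_{\alpha}:M_{\alpha}\rightarrow Q$ by
\begin{equation*}
f_{\alpha+1}=f_{\alpha}'+\rho(\alpha)h_{\alpha}.
\end{equation*}
Their union lifts to some $g:M\rightarrow E$. Choose $\delta\in S$ such that
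$v=g\restriction M_{\delta}$ satisfies $c_{\delta}(v)=\rho(\delta)$. Note that
$\pi v=f_{\delta}$. If $\rho(\delta)=0$, then $g\restriction M_{\delta+1}$
shows that $c_{\delta}(v)=1$, which is impossible. So
$c_{\delta}(v)=\rho(\delta)=1$. But then
$g\restriction M_{\delta+1}-\tilde{v}$ contradicts (\ref{bad}).
\end{proof}

A strongly compact cardinal can replace the weak diamond. The model for the
argument is the proof that $\lambda$-free abelian groups are free when
$\lambda$ is strongly compact (cf.\ \cite[II.3.11]{EM}). Here and in the next
section we use the following observation. If $(Y_{\alpha}:\alpha\leq\sigma)$
is a filtration of $Y$ and $I$ is a submodule of $Y$, then the modules
$(Y_{\alpha}+I)/I$ form a filtration of $Y/I$ with factors isomorphic to
\begin{equation}
Y_{\alpha+1}/\bigl(Y_{\alpha}+(I\cap Y_{\alpha+1})\bigr).  \label{quot}
\end{equation}

\begin{proposition}
\label{compact}Suppose that $\mu$ is strongly compact. If $M\in\cA_{n}$ and
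$\Ext^{1}(M,T_{n+1})=0$, then $M\in\cA_{n+1}$.
\end{proposition}

\begin{proof}
We may assume that the underlying set of $R$ is contained in $\kappa$, so that
$R$, $\cK_{n}$ and $\cK_{n+1}$ belong to $V_{\mu}$. Fix a filtration
$(M_{\alpha}:\alpha\leq\sigma)$ of $M$ with factors isomorphic to members of
$\cK_{n}$, and a Hill family $\cH$. Let $\cH'=\{H\in\cH:|H|<\mu\}$. As in the
last proof, $\Ext^{1}(H,T_{n+1})=0$ for each $H\in\cH'$. Proposition
\ref{step} needs no instance of the weak diamond for modules of this size, so
each $H\in\cH'$ is $\cK_{n+1}$-filtered.

Any fewer than $\mu$ of the sets $\{H\in\cH':x\in H\}$, for $x\in M$, have a
common member. So all of these sets belong to some $\mu$-complete ultrafilter
on $\cH'$. Let $j:V\rightarrow W$ be the embedding into the transitive
collapse of the ultrapower; it is the identity on $V_{\mu}$. Then $Y=j(M)$ is
an $R$-module, and $j$ maps $M$ isomorphically onto a submodule $I$ of $Y$.
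Let $H^{*}\in W$ be represented by the identity function on $\cH'$. By
\L o\'{s}'s Theorem, $H^{*}$ is a submodule of $Y$ containing $I$, $H^{*}$ is
$\cK_{n+1}$-filtered, and $Y/H^{*}$ is $\cK_{n}$-filtered. (Filtrations in $W$
are filtrations in $V$, since $W$ is transitive.)

We claim that $Y/I\in\cA_{n}$. Applying $j$ to the chosen filtration of $M$
gives a filtration $(Y_{\beta}:\beta\leq j(\sigma))$ of $Y$ whose factors are
isomorphic to members of $\cK_{n}$. If
$x\in M_{\alpha+1}\setminus M_{\alpha}$, then
$j(x)\in Y_{j(\alpha)+1}\setminus Y_{j(\alpha)}$. So if $\beta$ is not in the
range of $j$, then $I\cap Y_{\beta+1}\subseteq Y_{\beta}$, and the $\beta$th
factor (\ref{quot}) is $Y_{\beta+1}/Y_{\beta}$. If $\beta=j(\alpha)$, write
$M_{\alpha+1}=M_{\alpha}+G$ with $|G|\leq\kappa$. Then
$Y_{\beta+1}=Y_{\beta}+j(G)$ and $j(G)=\{j(x):x\in G\}\subseteq I$, so the
factor is zero. This proves the claim.

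Now $H^{*}/I$ is the kernel of $Y/I\rightarrow Y/H^{*}$, so it belongs to
$\cA_{n}$ by Lemma \ref{classes}(2). For every $N\in\cC_{n+1}$, therefore,
both ends of the exact sequence
\begin{equation*}
\Ext^{1}(H^{*},N)\rightarrow\Ext^{1}(I,N)\rightarrow\Ext^{2}(H^{*}/I,N)
\end{equation*}
are zero. Thus $M\cong I\in\cA_{n+1}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1}.} For (1) let $\mu=\kappa^{+}$,
and for (2) let $\mu=\lambda$. In both cases $\mu^{\kappa}=\mu$. Let $T_{0}$
be the product of the modules $\Hom_{\mathbb{Z}}(R/J,\mathbb{Q}/\mathbb{Z})$,
where $J$ ranges over the finitely generated right ideals of $R$. Then
$|T_{0}|\leq 2^{\kappa}$, so
\begin{equation*}
T=\prod_{n\in\omega}T_{n}
\end{equation*}
has cardinality $\leq\mu$. Suppose that $\Ext^{1}(M,T)=0$, so that
$\Ext^{1}(M,T_{n})=0$ for all $n$. Since
\begin{equation*}
\Ext_{R}^{1}(M,\Hom_{\mathbb{Z}}(R/J,\mathbb{Q}/\mathbb{Z}))\cong
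\Hom_{\mathbb{Z}}(\Tor_{1}^{R}(R/J,M),\mathbb{Q}/\mathbb{Z}),
\end{equation*}
the case $n=0$ shows that $M$ is flat. Hence $M\in\cA_{0}$. By induction, using
Proposition \ref{step} for (1) and Proposition \ref{compact} for (2), $M$
belongs to every $\cA_{n}$. By Theorem \ref{main2}, $M$ is projective. \qed

\medskip

The proof of (1) applies word for word to any $\mu$ with $\mu^{\kappa}=\mu$,
and so gives the following more precise result. In particular, every ring has
a test module as soon as $\Phi_{\theta}$ holds for all sufficiently large
regular $\theta$.

\begin{theorem}
\label{1b}Let $R$ be any ring and let $\mu$ be an infinite cardinal with
$\mu^{\kappa}=\mu$. There is a module $T$ of cardinality $\leq\mu$ such that
a module $M$ with $\Ext^{1}(M,T)=0$ is projective provided that
$\Phi_{\theta}$ holds for all regular $\theta$ with $\mu<\theta\leq|M|$. For
$|M|\leq\mu$ no hypothesis beyond ZFC is needed. \qed
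\end{theorem}

\section{Proof of Theorem \ref{main2}}

From the previous section we use only the definitions, Lemma \ref{classes}
and (\ref{quot}). We will cut a member of $\bigcap_{n}\cA_{n}$ into smaller
pieces by means of elementary submodels. (For their use in deconstructing
modules, see \cite{C}.) A cut takes us from $\cA_{n+1}$ only as far as
$\cA_{n}$, so it stays within the intersection. Since we must get down to
countably generated modules, the submodels are not required to contain all
the elements of $R$.

Let $\chi$ be a regular uncountable cardinal, and let $\fM$ be an elementary
submodel of $(H(\chi),\in)$ with $R\in\fM$. Then $R'=R\cap\fM$ is a subring of
$R$, and $X\cap\fM$ is an $R'$-module for each $R$-module $X\in\fM$. Put
\begin{equation*}
X^{\fM}=R\otimes_{R'}(X\cap\fM),
\end{equation*}
and let $\iota_{X}:X^{\fM}\rightarrow X$ send $r\otimes x$ to $rx$. The image
of $\iota_{X}$ is the submodule generated by $X\cap\fM$, and $\iota$ is
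natural with respect to homomorphisms belonging to $\fM$. We record four
consequences of elementarity.

\smallskip

(a) \textit{If $X\in\fM$ is flat, then $X\cap\fM$ is flat over $R'$, and hence
$X^{\fM}$ is flat over $R$.} Indeed, suppose that $\sum_{i}r_{i}x_{i}=0$ with
$r_{i}\in R'$ and $x_{i}\in X\cap\fM$. By flatness there are finitely many
$y_{k}\in X$ and $a_{ik}\in R$ with $x_{i}=\sum_{k}a_{ik}y_{k}$ and
$\sum_{i}r_{i}a_{ik}=0$. By elementarity these can be found in $\fM$.

\smallskip

(b) \textit{If an exact sequence
$0\rightarrow X\rightarrow Y\rightarrow Z\rightarrow 0$ belongs to $\fM$, it
remains exact on intersecting with $\fM$. If $Z$ is flat, then
$0\rightarrow X^{\fM}\rightarrow Y^{\fM}\rightarrow Z^{\fM}\rightarrow 0$ is
exact as well.} The first statement holds because preimages can be found in
$\fM$. The second follows from it and (a).

\smallskip

(c) \textit{If $P\in\fM$ is free, then $P^{\fM}$ is free and $\iota_{P}$ is a
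split embedding with free cokernel.} For $P$ has a basis $B\in\fM$, and
$P\cap\fM$ is the free $R'$-module on $B\cap\fM$.

\smallskip

(d) \textit{If a sequence (\ref{syz}) belongs to $\fM$, then
$Z^{\fM}\in\cZ_{n}$.} To see this, break the sequence into short exact
sequences of flat modules and apply (a), (b) and (c).

\smallskip

By Lemma \ref{classes}(4), a member $X$ of $\cA_{n+1}$ is a summand of a
$\cZ_{n+1}$-filtered module. By a \textit{witness} for $X\in\cA_{n+1}$ we
mean a tuple consisting of the ring $R$; homomorphisms
$X\rightarrow Y\rightarrow X$ whose composite is the identity; a filtration
$(Y_{\alpha}:\alpha\leq\sigma)$ of $Y$; and a function assigning to each
$\alpha<\sigma$ an exact sequence which shows that
$Z_{\alpha}=Y_{\alpha+1}/Y_{\alpha}$ belongs to $\cZ_{n+1}$.

\begin{proposition}
\label{cut}Suppose that a witness for $X\in\cA_{n+1}$ belongs to $\fM$. Then
$\iota_{X}$ is one-one and its cokernel belongs to $\cA_{n}$. If $\fM$ is
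countable, then $X^{\fM}$ is projective.
\end{proposition}

\begin{proof}
We first prove the three conclusions with $Z=Z_{\alpha}$ in place of $X$,
where $\alpha\in\fM\cap\sigma$. There is in $\fM$ an exact sequence
$0\rightarrow Z\rightarrow P\rightarrow C\rightarrow 0$ with $P$ free,
together with a sequence showing that $C\in\cZ_{n}$. By (b) and (d),
\begin{equation}
0\rightarrow Z^{\fM}\rightarrow P^{\fM}\rightarrow C^{\fM}\rightarrow 0
\label{trace}
\end{equation}
is exact and $C^{\fM}\in\cZ_{n}$. By (c) we may write $P=P^{\fM}\oplus P'$
with $P'$ free. It follows that $\iota_{Z}$ is one-one. Identifying $Z^{\fM}$
with its image, we have $P/Z^{\fM}\cong C^{\fM}\oplus P'$, and hence an exact
sequence
\begin{equation*}
0\rightarrow Z/Z^{\fM}\rightarrow C^{\fM}\oplus P'\rightarrow C\rightarrow 0.
\end{equation*}
Both $C^{\fM}\oplus P'$ and $C$ belong to $\cA_{n}$, so $Z/Z^{\fM}\in\cA_{n}$
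by Lemma \ref{classes}(2). If $\fM$ is countable, then $C\cap\fM$ is a
countable module over a countable ring, so the flat module $C^{\fM}$ is
countably presented. Such a module has projective dimension $\leq1$ (cf.\
\cite{J}), so $Z^{\fM}$ is projective by (\ref{trace}).

Next we treat $Y$. For every $\alpha\leq\sigma$, whether or not it belongs to
$\fM$, let $U_{\alpha}=Y_{\alpha}\cap\fM$. These form a filtration of the
$R'$-module $Y\cap\fM$. Let $\alpha<\sigma$. If $\alpha\notin\fM$, then
$U_{\alpha+1}=U_{\alpha}$, since $\alpha$ is definable from the witness and
any element of $Y_{\alpha+1}\setminus Y_{\alpha}$. If $\alpha\in\fM$, then
$U_{\alpha+1}/U_{\alpha}\cong Z_{\alpha}\cap\fM$ by (b), and this is flat
over $R'$ by (a). As all the factors are flat and tensor products commute
with direct limits, the modules $L_{\alpha}=R\otimes_{R'}U_{\alpha}$ form a
filtration of $Y^{\fM}$. Its $\alpha$th factor is $Z_{\alpha}^{\fM}$ if
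$\alpha\in\fM$, and is zero otherwise. If $\fM$ is countable, all these
factors are projective, and therefore so is $Y^{\fM}$.

The map $\iota_{Y}$ takes $L_{\alpha}$ into $Y_{\alpha}$. The map it induces
on the $\alpha$th factors is $\iota_{Z_{\alpha}}$ if $\alpha\in\fM$, and is
$0\rightarrow Z_{\alpha}$ otherwise. In both cases it is one-one. Thus
$\iota_{Y}$ takes $L_{\alpha+1}\setminus L_{\alpha}$ into
$Y_{\alpha+1}\setminus Y_{\alpha}$ for every $\alpha<\sigma$. It follows that
$\iota_{Y}$ is one-one, and that its image $I$ satisfies
$I\cap Y_{\alpha}=\iota_{Y}(L_{\alpha})$ for all $\alpha$. By (\ref{quot}),
$Y/I$ has a filtration whose $\alpha$th factor is $Z_{\alpha}/Z_{\alpha}^{\fM}$
if $\alpha\in\fM$, and is $Z_{\alpha}$ otherwise. All of these belong to
$\cA_{n}$, so $Y/I\in\cA_{n}$.

Finally, the maps $X\rightarrow Y\rightarrow X$ belong to $\fM$, so
$\iota_{X}$ is a direct summand of $\iota_{Y}$. All three conclusions pass to
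direct summands.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main2}.} Let
$\cA=\bigcap_{n}\cA_{n}$. By Lemma \ref{classes}(2), $\cA$ is closed under
kernels of epimorphisms between its members. We prove, by induction on the
infinite cardinal $\theta$, that every $M\in\cA$ with a generating family
$\{x_{\alpha}:\alpha<\theta\}$ is projective. For each $n$ choose a witness
$w_{n}$ for $M\in\cA_{n+1}$, and take $\chi$ so large that all the $w_{n}$
belong to $H(\chi)$.

If $\theta=\aleph_{0}$, let $\fM$ be a countable elementary submodel of
$H(\chi)$ containing $w_{0}$ and all the $x_{\alpha}$. Then $\iota_{M}$ is
onto. By Proposition \ref{cut} it is one-one and its domain is projective.

If $\theta>\aleph_{0}$, choose a continuous chain
$(\fM_{\alpha}:\alpha<\theta)$ of elementary submodels of $H(\chi)$ such that
every $w_{n}$ belongs to $\fM_{0}$, $x_{\alpha}\in\fM_{\alpha+1}$, and
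$|\fM_{\alpha}|\leq|\alpha|+\aleph_{0}$. Let $M_{\alpha}$ be the submodule
generated by $M\cap\fM_{\alpha}$. The $M_{\alpha}$ form a continuous chain
with union $M$, and each is generated by fewer than $\theta$ elements.
Proposition \ref{cut}, applied for every $n$, shows that
$M/M_{\alpha}\in\cA$. Now $M_{0}$ is the kernel of $M\rightarrow M/M_{0}$,
and $M_{\alpha+1}/M_{\alpha}$ is the kernel of
$M/M_{\alpha}\rightarrow M/M_{\alpha+1}$. So these modules belong to $\cA$,
and by induction they are projective. Therefore
\begin{equation*}
M\cong M_{0}\oplus\bigoplus_{\alpha<\theta}M_{\alpha+1}/M_{\alpha}
\end{equation*}
is projective. The converse implication in the theorem is trivial. \qed

\medskip

Benson and Goodearl \cite{BG} proved that a flat module $M$ is projective if
there is an exact sequence $0\rightarrow M\rightarrow P\rightarrow
M\rightarrow 0$ with $P$ projective. Neeman \cite{N} proved that if the
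cycles of an exact complex of projective modules are flat, then they are
projective. Part (1) below shows that finite exact sequences of unbounded
length suffice, with no relation among them.

\begin{corollary}
\label{2b}(1) Over any ring, a module which for every $n$ is an $n$th syzygy
of some flat module is projective.

(2) The left global dimension of a von Neumann regular ring is the supremum
of the finite injective dimensions of its left modules.
\end{corollary}

\begin{proof}
A module as in (1) belongs to every $\cA_{n}$, by dimension shifting. In (2)
all modules are flat, so cotorsion dimension is the same as injective
dimension. If the supremum is $d<\infty$, then the $d$th syzygy of any module
belongs to every $\cA_{n}$, and so is projective. The other inequality is
clear.
\end{proof}

In \cite{ST20}, a module $M$ of finite projective dimension is tested by the
groups $\Ext^{i}(M,P)$, $i\geq1$, for a large free module $P$. We conclude by
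showing that no such test works for all flat modules, whatever the set
theory. Vanishing theorems of this kind are known in the cohomology of
locally finite groups (cf.\ \cite{KT}); we include the short proof.

\begin{example}
Let $G_{n}$ be the elementary abelian $2$-group of cardinality $\aleph_{n}$,
let $G=\bigoplus_{n\in\omega}G_{n}$, and let $R=\mathbb{Q}G$. This is a
commutative von Neumann regular ring of cardinality $\aleph_{\omega}$. The
trivial module $\mathbb{Q}$ is flat but not projective. We claim that
$\Ext_{R}^{i}(\mathbb{Q},P)=H^{i}(G,P)$ is zero for all $i$ and all free $P$.

Let $K_{n}=G_{0}\oplus\dots\oplus G_{n-1}$. By the Hochschild--Serre spectral
sequence it suffices to show that $H^{i}(K_{n},P)=0$ for $i<n$. If this holds
for $n$, the same spectral sequence gives $H^{i}(K_{n+1},P)=0$ for $i<n$ and
$H^{n}(K_{n+1},P)=H^{n}(K_{n},P)^{G_{n}}$. Write
$P=\bigoplus_{g\in G_{n}}gP_{0}$, where $P_{0}$ is a $K_{n}$-submodule. A
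cocycle representing $\xi\in H^{n}(K_{n},P)$ takes fewer than $\aleph_{n}$
values, so they all lie in $\bigoplus_{g\in H}gP_{0}$ for some proper subgroup
$H$ of $G_{n}$. For $g\in G_{n}\setminus H$, the class $g\xi$ comes from the
complementary summand of $P$. So $g\xi=\xi$ forces $\xi=0$, which completes
the induction.
\end{example}

\end{document}
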